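\documentclass[aps,prl,amsmath,amssymb,onecolumn]{revtex4-1}
\usepackage{bm}
\begin{document}

\title{Multiband decay of bosonic doublons and saturation of the three-body Zeno effect in an optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate how fast three-body loss destroys neighboring pairs of bosons in a deep optical lattice, for interactions and loss of any strength relative to the band gap. Starting from the continuum Hamiltonian, we prove a formula for the decay rate of the two-atom Mott state that becomes exact, prefactor included, as the lattice depth grows. It contains all Bloch bands, all on-site three-body states, off-site loss and the anisotropy of the wells, and it has no fitted tunneling coefficient. For zero-range interactions at unitarity and isotropic wells we evaluate it analytically for every three-body parameter and inelasticity. The quantum Zeno suppression saturates. With complete absorption at short distance, two doublons decay at the rate $3.32\,(E_{\rm R}/V_z)J^2/\hbar^2\omega$, and an atom next to a doublon at $11.8\,J^2/\hbar^2\omega$, where $J$ is the tunneling energy and $\omega$ the well frequency. We also prove a two-sided bound on the loss probability that holds at any depth, atom number and time.
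\end{abstract}

\maketitle

Inelastic collisions limit most experiments in optical lattices, but they can also be put to use. If a multiply occupied site empties much faster than it fills, the continuous quantum Zeno effect blocks tunneling onto it. This has been seen for two-body loss of molecules \cite{Syassen,Zhu}, and three-body loss has been proposed as a way to forbid triple occupation \cite{Daley}. The loss rates of interest, however, reach the band gap, where the Bose-Hubbard (BH) model behind this picture fails.

Mark \emph{et al.} \cite{Mark} probed this regime with on-site pairs (doublons) of cesium atoms. Two adjacent doublons decay when one atom tunnels virtually onto the other pair. For strong attraction the measured rate falls, whereas a BH model with accurate on-site energies and widths predicts a rise. The authors attributed the difference to excited three-body states and to modified tunneling. They fitted the tunneling coefficient to the data, and left its calculation, the sum over three-body states and the role of anisotropy as open problems.

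Several parts of this problem have been studied separately. Multiband corrections have been computed numerically for two-body loss in a double well \cite{Zhu} and for lossless tunneling \cite{Luhmann,Bissbort}. The Bardeen-Herring method \cite{Bardeen}, which fixes a tunneling amplitude from the tail of a bound state, has been applied to an interacting pair leaving a trap \cite{Rontani}. Rigorous tunneling formulas are known for real potentials \cite{Semiclassics} and for some complex potentials in one dimension \cite{Averseng}. The levels and widths of three resonant bosons in one harmonic well are also known \cite{Jonsell,WC06,Portegies}. To our knowledge the doublon decay rate itself has not been derived beyond a single three-body level.

Here we derive it in the deep-lattice limit. We avoid the sum over three-body levels by reducing the many-body problem to one solution of the on-site three-body equation, a solution that grows toward the neighboring site. At unitarity we find its absorption exactly, which shows how far Zeno suppression can go. All derivations are in the Supplementary Material.

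We take a ring of $M\ge3$ sites of the lattice $V(z)=V_z\sin^2kz$, with harmonic transverse confinement, and write $s=V_z/E_{\rm R}$ for the depth in recoil energies. Unless units are shown, $\hbar=m=\omega=1$, where $\omega$ is the well frequency along $z$. Then $k=s^{-1/4}$, $V(z)=\sin^2(kz)/2k^2$, the spacing is $d=\pi/k$, and the single-atom tunneling energy is $J\simeq2\pi^{-1/2}s^{1/4}e^{-2\sqrt s}$. Until the first loss event the bosons evolve under
\begin{equation}\label{H}
H=\sum_i\Big[-\tfrac12\nabla_i^2+V(z_i)+\tfrac12\big(\omega_x^2x_i^2+\omega_y^2y_i^2\big)\Big]+\sum_{i<j}v_{ij}-i\sum_{i<j<l}W_{ijl}.
\end{equation}
The potentials $v$ and $W$ are real, bounded, symmetric functions of the interatomic distances, and vanish when one of these distances exceeds a range $b$. The absorption $W$ is nonnegative, and positive on some open set. Neither potential is assumed weak.

Let $H_n$ be the same Hamiltonian for $n$ atoms in one harmonic well, $V\to z^2/2$. The normalized ground states of $H_1$ and $H_2$ are $\phi$ and $D$, with energies $E_1$ and $E_2$, and $\chi(\bm\rho)$ is the transverse factor of $\phi$. Three single-site quantities determine the decay. The first is the pair interaction energy $\nu=E_2-2E_1=U/\hbar\omega$. The second is the weight $Z$ of the doublon's tail,
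\begin{equation}\label{Z}
\int d^2\rho_1\,d^3r_2\;\chi(\bm\rho_1)\phi(\bm r_2)D(\bm r_1,\bm r_2)\simeq Z^{1/2}\pi^{-1/4}z_1^{\nu}e^{-z_1^2/2},\qquad z_1\to\infty .
\end{equation}

The third describes an atom that arrives through the barrier with energy $E_1+\mu$. With $a^\dagger$ the oscillator raising operator, set
\begin{equation}\label{u}
u_\mu(z)=2^{\mu/2}\int_1^\infty dt\,t^{-\mu-1}\langle z|e^{ta^\dagger}|0\rangle,\qquad
\langle z|e^{ta^\dagger}|0\rangle=\pi^{-1/4}e^{-z^2/2+\sqrt2tz-t^2/2}.
\end{equation}
This function decays for $z\to-\infty$ and grows as $\pi^{1/4}z^{-\mu-1}e^{z^2/2}$ for $z\to+\infty$. There is exactly one solution $\Phi_\mu$ of $H_3\Phi_\mu=(E_2+E_1+\mu)\Phi_\mu$ that differs from
\begin{equation}\label{in}
\Phi^{\rm in}_\mu=\frac1{\sqrt3}\sum_{\rm cyclic}D(\bm r_1,\bm r_2)\,u_\mu(z_3)\chi(\bm\rho_3)
\end{equation}
by a function of at most exponential growth. We define its absorption by
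\begin{equation}\label{K}
K(\mu)=2\int W|\Phi_\mu|^2 .
\end{equation}
Both $Z$ and $K$ are positive.

Our first result holds for $s\to\infty$ with $M$, $v$, $W$ and $\omega_{x,y}$ fixed in oscillator units. For $2M$ atoms, exactly one eigenvalue $E$ of $H$ tends to $ME_2$. Its width is $-2\,{\rm Im}E=M\gamma_{\rm DD}$, where the rate per bond is
\begin{equation}\label{DD}
\gamma_{\rm DD}=4ZK(\nu)\,(16s)^{\nu}\,\frac{J^2}{\hbar^2\omega}\,[1+o(1)].
\end{equation}
For $\nu<0$ and $2M-1$ atoms, one site is singly occupied, and exactly $M$ eigenvalues tend to $(M-1)E_2+E_1$. Each has width $2\gamma_{\rm SD}$, where the rate per atom-doublon bond is
\begin{equation}\label{SD}
\gamma_{\rm SD}=K(0)\,\frac{J^2}{\hbar^2\omega}\,[1+o(1)].
\end{equation}
The product state of doublons survives with probability $e^{-M\gamma_{\rm DD}t}+o(1)$, uniformly in $t$. Each event removes two doublons, so the doublon number initially decays at the rate $2\gamma_{\rm DD}$.

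For weak $v$ and $W$ we have $Z\to1$, and only the lowest three-body level, with complex energy $E_3$ and width $\gamma_3$, contributes to $\Phi_\nu$. Then $4ZK(\nu)\to12\gamma_3/|E_3+E_1-2E_2|^2$. This is the coefficient of $J^2$ in the second-order formula of Ref.~\cite{Mark}. In general $\Phi_\nu$ contains every three-body level. It also contains the direct overlap with the neighboring doublon, so off-site loss needs no separate treatment.

The factor $(16s)^\nu$ is missed when only on-site coefficients are renormalized. It enhances the decay for repulsion and reduces it for attraction. In a sufficiently deep lattice the more strongly bound of two kinds of doublon therefore decays more slowly, \emph{whatever their on-site loss rates}. On both sides this is the direction of the correction that Ref.~\cite{Mark} inferred from its data.

We now evaluate $Z$ and $K$ in the zero-range model for a broad Feshbach resonance \cite{BH,WC12}. Its parameters are the scattering length $a_{\rm S}$, the binding energy $\hbar^2\kappa_*^2/m$ of a lossless Efimov trimer at unitarity, and the inelasticity $\eta$. Three atoms that reach short distances are lost with probability $1-e^{-4\eta}$. For $1/a_{\rm S}\le0$ and any anisotropy we obtain
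\begin{align}
Z&=2^{-\nu-2}\,\Gamma(-\nu/2)^2\bigg[\int_0^\infty\frac{t\,e^{\nu t}\,dt}{\prod_{i=x,y,z}(1-e^{-2\omega_it})^{1/2}}\bigg]^{-1},\label{Zzr}\\
K(\mu)&=\sum_{n\ge0}K_n^\infty\,\mathcal P(\vartheta_n,\eta),\qquad
\mathcal P(\vartheta,\eta)=\frac{\sinh2\eta}{\cosh2\eta-\cos2\vartheta}.\label{Poisson}
\end{align}
Here $\nu(a_{\rm S})$ is the known two-body energy \cite{Busch}, and $n$ counts center-of-mass quanta of the three colliding atoms. The weights $K_n^\infty\ge0$ depend on neither $\kappa_*$ nor $\eta$, and the phases $\vartheta_n$ do not depend on $\eta$. The multiple-reflection factor $\mathcal P$ is familiar from recombination in free space \cite{BH,Rem}.

Equation (\ref{Poisson}) limits the Zeno effect. The factor $\mathcal P$ decreases with $\eta$ only if $\cosh2\eta\cos2\vartheta>1$, and in that case $\mathcal P>\coth2\eta>1$. Since $\mathcal P\to1$ for $\eta\to\infty$, stronger loss slows a channel only while its rate is above the value for complete absorption.

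Our second result is the full solution for isotropic wells at $1/a_{\rm S}=0$, where $\nu=-1$ and $Z=1$. Let $s_0=1.00624$ be Efimov's constant and $\ell=\sqrt{\hbar/m\omega}$. Then
\begin{equation}\label{unitary}
\gamma_{\rm DD}\simeq\frac{3c_0}{8}\frac{E_{\rm R}}{V_z}\frac{J^2}{\hbar^2\omega}\sum_{n\ge0}\frac{T_n}{n!},\qquad
\gamma_{\rm SD}\simeq c_0\frac{J^2}{\hbar^2\omega}\sum_{n\ge0}\frac{T_{n-1}}{n!},
\end{equation}
with
\begin{gather}
T_j=\Big|\Gamma\Big(\frac{j+is_0}2\Big)\Big|^2\mathcal P(\theta_j,\eta),\qquad
\theta_j=s_0\ln\frac{\kappa_*\ell}{\sqrt2}-\arg\Gamma\Big(\frac{j+is_0}2\Big),\label{T}\\
c_0=\frac{s_0\sinh(\pi s_0/2)\sinh(\pi s_0)}{4G},\qquad
G=\cosh\frac{\pi s_0}2+\frac{\pi s_0}2\sinh\frac{\pi s_0}2-\frac{4\pi}{3\sqrt3}\cosh\frac{\pi s_0}6 .
\end{gather}
Both series converge geometrically. For complete absorption they can be summed, and no atomic parameter remains:
\begin{align}
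\gamma^\infty_{\rm DD}&=\frac{3\pi}{8G}\sinh\frac{\pi s_0}2\cosh\frac{2\pi s_0}3\;\frac{E_{\rm R}}{V_z}\frac{J^2}{\hbar^2\omega}\approx3.32\,\frac{E_{\rm R}}{V_z}\frac{J^2}{\hbar^2\omega},\label{DDinf}\\
\gamma^\infty_{\rm SD}&=\frac{\pi\sinh(\pi s_0/2)}{G(1+s_0^2)}\Big[\cosh\frac{2\pi s_0}3+\sqrt3s_0\sinh\frac{2\pi s_0}3\Big]\frac{J^2}{\hbar^2\omega}\approx11.8\,\frac{J^2}{\hbar^2\omega}.\label{SDinf}
\end{align}
The terms $n\ge1$, which a single-level model omits entirely, supply 39\% and 58\% of these rates. At finite $\eta$ each rate lies between $\tanh\eta$ and $\coth\eta$ times its value for complete absorption.

The rate $\gamma_{\rm SD}$ measures how well loss enforces a three-body constraint. In the Zeno regime the BH model gives $12J^2/\hbar^2\gamma_3$. This vanishes on resonance if $\gamma_3\propto a_{\rm S}^4$ is taken from free-space recombination. Equation (\ref{SDinf}) shows that even a perfect absorber at unitarity acts only as $\gamma_3\approx1.01\,\omega$. Neighboring doublons are more stable, $\gamma^\infty_{\rm SD}/\gamma^\infty_{\rm DD}\approx3.6\,V_z/E_{\rm R}$, and they owe this to their binding. The ratio suggests a test. Under strong attraction the single atoms left by doublon decay should be removed quickly, in contrast with their accumulation under repulsion \cite{Mark}.

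Our third result needs no deep lattice. Consider any Hamiltonian $H_0+g_3\hat W$ with $H_0$ self-adjoint, $\hat W\ge0$ bounded and ${\rm Im}\,g_3<0$. Let $P(g_3)$ be the probability that a given initial state has suffered a loss by a given time. For any two couplings,
\begin{equation}\label{Harnack}
\frac{1-\delta}{1+\delta}\,P(g_3')\le P(g_3)\le\frac{1+\delta}{1-\delta}\,P(g_3'),\qquad
\delta=\bigg|\frac{g_3-g_3'}{g_3-g_3'^*}\bigg| .
\end{equation}
If recombination is modeled by a separable three-body force, this gives $P_\infty\tanh\eta\le P\le P_\infty\coth\eta$, where $P_\infty$ refers to complete absorption. The bounds found above thus extend to any trap, depth, atom number and time.

In summary, the deep-lattice decay of doublons is fixed by their binding energy, the weight of their tail and one on-site three-body solution. Pair binding changes the rate by a power of the lattice depth, while suppression by loss alone stops at a floor that is universal at unitarity. These rates provide benchmarks for multiband calculations, and indicate that bound pairs are a favorable setting for long-lived resonant bosons.

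\appendix
\section{Supplementary Material}

\section*{Harmonic wells}

Throughout, $C$ denotes constants independent of $k$, and $X$ denotes all coordinates. We use Agmon's identity \cite{Agmon}. For a real Lipschitz function $\sigma$, total potential $\mathcal V$ and $\psi=e^{-\beta\sigma}\Psi$,
\begin{equation}\label{Ag}
{\rm Re}\langle e^{-2\beta\sigma}\Psi,(H-\zeta)\Psi\rangle=\int\tfrac12|\nabla\psi|^2+\big[{\rm Re}(\mathcal V-\zeta)-\tfrac12\beta^2|\nabla\sigma|^2\big]|\psi|^2 .
\end{equation}
``At most exponential growth'' means $e^{-\beta|X|}\Psi\in L^2$ for some $\beta$. Two facts hold for $H_n$ and for any collection of independent harmonic wells.

(i) The potential tends to infinity, so by Eq.~(\ref{Ag}) a solution of $(H_n-\zeta)\Psi=0$ of at most exponential growth is square integrable. After conjugation with an exponential weight, $H_n$ still has compact resolvent. By the Fredholm alternative, $(H_n-\zeta)^{-1}$ therefore extends uniquely to functions of at most exponential growth, and is analytic in $\zeta$ off the spectrum.

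(ii) If a well holds three or more atoms, there is no real eigenvalue. Such an eigenfunction would have $\langle W\rangle=0$. It would vanish on an open set, and hence everywhere by unique continuation.

Integration by parts in Eq.~(\ref{u}) gives $(a^\dagger a-\mu)u_\mu=-2^{\mu/2}e^{a^\dagger}|0\rangle\in L^2$. The next section shows that the norm of $D$ at fixed $z_1$ is $O(|z_1|^\nu e^{-z_1^2/2})$. So, with $\mathcal E=E_2+E_1+\mu$, the source $\Sigma=(H_3-\mathcal E)\Phi_\mu^{\rm in}$ grows at most exponentially. By (i) and (ii), $\Phi_\mu=\Phi_\mu^{\rm in}-(H_3-\mathcal E)^{-1}\Sigma$ is the unique solution described in the main text. It is nonzero, so $K>0$ by unique continuation. Adding an $L^2$ function to $u_\mu$ does not change $\Phi_\mu$.

\section*{Tail of a doublon}

To isolate the doublon at $z=0$ we fill the other wells. Let $|z|$ denote distance on the ring. Put $\tilde V=V$ for $|z|\le d/2$ and $\tilde V=\max(V,V_*)$ elsewhere. We fix $B=b+2$ and then a large constant $V_*$. Let $\tilde\phi$ and $\tilde D$ be the positive one- and two-atom ground states in $\tilde V$. By Eq.~(\ref{Ag}) they and their gradients are exponentially localized in $L^2$, uniformly in $k$, with a rate exceeding $B$. Since $|V-z^2/2|\le k^2z^4/6$, they converge to $\phi$ and $D$, and $\tilde E_n=E_n+O(k^2)$.

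Define
\begin{equation}
\tau=(4/k^2)^{\nu+1/2}e^{-2/k^2},\qquad\lambda=\sqrt{Z/\pi}\;\tau\simeq Z^{1/2}(16s)^{\nu/2}J .
\end{equation}
Let $\tilde u$ solve $[-\frac12\partial_y^2+\max(y^2/2,V_*)-\nu-\frac12]\tilde u=0$, decay at $-\infty$, and have the same leading growth as $u_\nu$ at $+\infty$. Then $\tilde u-u_\nu\in L^2$. We will show that at $z_1=d-y$,
\begin{equation}\label{tail}
\tilde D(\bm r_1,\bm r_2)/\lambda\to\tilde u(y)\chi(\bm\rho_1)\phi(\bm r_2)
\end{equation}
in $L^2(d^2\rho_1d^3r_2)$, locally uniformly in $y$.

\emph{Differential inequalities.} We use the method of Ref.~\cite{HO}. Regard $\tilde D$ at fixed $z=z_1$ as a vector in $L^2(d^2\rho_1d^3r_2)$, and put
\[
g=\langle\chi\tilde\phi,\tilde D\rangle,\qquad g_\perp=\|\tilde D-g\chi\tilde\phi\|,\qquad g_B=\|e^{B|z_2|}\tilde D\| .
\]
The Schr\"odinger equation reads $(\mathcal L+\mathcal T+v)\tilde D=0$. Here $\mathcal L=-\frac12\partial_z^2+\tilde V-\epsilon$ with $\epsilon=\nu+\frac12+O(k^2)$. The operator $\mathcal T\ge0$ acts on $(\bm\rho_1,\bm r_2)$, annihilates $\chi\tilde\phi$, and has a gap of at least $\Delta>0$, independent of $k$. The finite range gives $\|v\tilde D\|\le Ce^{-B|z|}g_B$. Using $\|\psi\|\,\|\psi\|''\ge{\rm Re}\langle\psi,\psi''\rangle$, we find, as distributions,
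\begin{equation}\label{ineq}
|\mathcal Lg|\le C_1e^{-B|z|}g_B,\qquad(\mathcal L+\Delta)g_\perp\le C_1e^{-B|z|}g_B,\qquad(\mathcal L+\Delta)g_B\le C_1(g+g_\perp).
\end{equation}
For the last inequality, the weight lowers $\mathcal T+v$ by $B^2/2$, as in Eq.~(\ref{Ag}). For large $V_*$ the result is bounded below by $\Delta$ minus a bounded function supported in $|z_2|\le2\sqrt{V_*}$.

Let $\bar g=\max(g,g_\perp,\Delta g_B/2C_1)$. Applying Eq.~(\ref{ineq}) to whichever entry is largest gives $(\mathcal L-C_2e^{-B|z|})\bar g\le0$ with $C_2=2C_1^2/\Delta$. The kinks of a maximum have the favorable sign. Choose $L_1\ge2\sqrt{V_*}$ so large that the potential in this operator exceeds $B^2/2$ on the arc $|z|\ge L_1$. Let $f$ solve $(\mathcal L-C_2e^{-B|z|})f=0$ on the arc, with $f=1$ for $|z|\le L_1$. It is positive and decreases with $|z|$. The maximum principle gives
\begin{equation}\label{gB}
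g,\ g_\perp,\ g_B\le Cf .
\end{equation}

\emph{Passage through the barrier.} Put
\begin{equation}
F(z)=\Big(\frac k{\sin kz}\Big)^{1/2}\Big(\frac2k\tan\frac{kz}2\Big)^{\nu+1/2}e^{-(1-\cos kz)/k^2},\qquad F(z)F(d-z)=\frac{k\tau}{\sin kz}.
\end{equation}
At fixed $z$, $F(z)\to z^\nu e^{-z^2/2}$ and $F(d-z)/\tau\to z^{-\nu-1}e^{z^2/2}$. On $[L,d-L]$, the Liouville-Green theorem with error bounds \cite{Olver} applies to $\mathcal L$, with or without the term $C_2e^{-Bz}$. It gives two solutions that agree with $F(z)$ and $F(d-z)$, together with their derivatives, up to a relative error $O(L^{-2})+O(k^2|\ln k|)$.

The conditions $f>0$ and $f'\le0$ at $d-L_1$ bound the admixture of the second solution, so $f\le CF$ on $[L_1,d-L_1]$. Moreover $|F'/F|\le\min(z,d-z)+C$ there, and $f''\ge B^2f$ on the whole arc. Hence
\begin{equation}\label{f}
\begin{gathered}
f(z)\le Ce^{-B|z|},\qquad f(z)\le C\tau e^{-B(|z|-d)}\quad(|z|\ge d-b),\\
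f(z)f(z')\le C\tau e^{b\min(z,d-z)}\quad(0\le z\le d,\ |z'|\ge d-z-b).
\end{gathered}
\end{equation}

The same inequalities hold in the harmonic well, where $f\le C|z|^\nu e^{-z^2/2}$ at large $|z|$. Variation of constants then shows that $g$ equals the decaying oscillator solution times ${\rm const}+O(e^{-Bz})$. This proves Eq.~(\ref{Z}). The constant is nonzero, because $D>0$ implies $(\mathcal L+\|v\|_\infty)g\ge0$, and so $g$ is at least a positive multiple of $z^{\nu-\|v\|_\infty}e^{-z^2/2}$ at large $z$.

\emph{Limit at the neighboring site.} For $L\ge L_1$, let $f_\Delta$ solve $(\mathcal L+\Delta)f_\Delta=0$ on $|z|\ge L$ with boundary value one. Equations (\ref{ineq}) and (\ref{gB}) and the maximum principle give $g_\perp\le Ce^{-BL}f+Cf_\Delta$. Replacing $\nu$ by $\nu-\Delta$ above shows that $f_\Delta=O(k^{2\Delta}\tau)$ near $z=d$. Taking $k\to0$ and then $L\to\infty$, we obtain $g_\perp/\tau\to0$ there.

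The functions $g(d-y)/\tau$ are locally bounded. By Eqs.~(\ref{ineq}) and (\ref{f}), every subsequence has a further subsequence converging in $C^1_{\rm loc}$ to a multiple $c\tilde u(y)$. Let $w\simeq F(d-z)$ solve $\mathcal Lw=0$. The Wronskian $gw'-g'w$ has derivative $2w\mathcal Lg=O(\tau e^{-Bz})$, so it changes by $O(\tau e^{-BL})$ across $[L,d-L]$. In the same order of limits, its ratio to $\tau$ tends to $2Z^{1/2}\pi^{-1/4}$ at the left end and to $2c\pi^{1/4}$ at the right end. Thus $c=\sqrt{Z/\pi}$, which proves Eq.~(\ref{tail}). The argument also covers $\tilde\phi$, with $\nu=0$ and $Z=1$.

\section*{Decay rate of the Mott state}

Let $\Psi_0$ be the normalized, symmetrized product of the $M$ translates of $\tilde D$. Put $E_0=M\tilde E_2$ and $\mathcal R=(H-E_0)\Psi_0$. In each term of $\Psi_0$ every atom has a home site. Let $\sigma(X)$ be the smallest extent along $z$ of any three atoms, minus $b$, or zero if this difference is negative. It is Lipschitz and vanishes wherever there is loss. We use the weight $e^{-\beta\sigma}$ with $\beta=b+1$. A \emph{well configuration} is one of the finitely many points $X_0$ at which every atom sits on a site.

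\emph{Residual.} The residual $\mathcal R$ consists of terms $V-\tilde V$ and of interactions between atoms with different homes. The latter, including all terms with $W$, are bounded by indicator functions such as that of $|z_1-z_3|\le b$, with atoms 1 and 3 from different homes. On this set let $y$ be the distance from $z_1$ to the nearest site, and $d_i$ the distance of atom $i$ from its home along $z$. If all other atoms were at home, any three atoms would span at least $y-b$. Therefore
\[
\sigma\ge y-2b-\sum_{i\ne1,3}d_i .
\]
Multiply the product state by $e^{-\beta\sigma}\prod_{i\ne1,3}e^{d_i}$ and take the norm over all variables except $z_1$ and $z_3$. Since $B=\beta+1$, Eq.~(\ref{gB}) bounds this norm by
\begin{equation}\label{tight}
Ce^{-\beta y}f(d_1)f(d_3)\le C\tau e^{-y}.
\end{equation}
The inequality follows from the last bound in Eq.~(\ref{f}) if $z_1$ lies between the two homes and these are adjacent. Otherwise $\max(d_1,d_3)\ge d+y-b$ and the second bound applies. There is an extra factor $e^{-Bd/2}$ unless the nearest site is one of the homes and the other home is adjacent to it. Likewise, the terms $V-\tilde V$ are $O(\tau)$ within a fixed distance of an adjacent site, and $O(\tau e^{-Bd})$ at more distant sites.

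It follows that $e^{-\beta\sigma}\mathcal R/\lambda$ and $\hat W^{1/2}\Psi_0/\lambda$, with $\hat W=\sum W_{ijl}$, are bounded in $L^2$. Up to uniformly small tails, they are concentrated near the well configurations with three atoms on one site, one on an adjacent site and two on each of the others. By Eq.~(\ref{tail}), near each of these $2M$ occupation patterns,
\begin{equation}\label{local}
\Psi_0/\lambda\to\sqrt2\,\tilde\Phi^{\rm in}\otimes\phi\otimes D^{\otimes(M-2)},\qquad
\mathcal R/\lambda\to\sqrt2\,(H_3-\mathcal E)\tilde\Phi^{\rm in}\otimes\phi\otimes D^{\otimes(M-2)}.
\end{equation}
Here $\tilde\Phi^{\rm in}$ is Eq.~(\ref{in}) with $\tilde u$, and $\mathcal E=2E_2-E_1$. The factor $\sqrt2$ arises because either atom of the doublon can move. By Eq.~(\ref{tight}), these limits hold in norm after multiplication by $\hat W^{1/2}$ and $e^{-\beta\sigma}$, respectively.

\emph{Resolvent.} Every distribution of $2M$ atoms other than two per site has a site with at least three. By (ii), $ME_2$ is a simple, isolated eigenvalue of the independent harmonic wells. Take a small circle around it that encloses and meets no other eigenvalue. Let $(H-\zeta)\Psi=\mathcal R'$ with $\zeta$ on this circle, and suppose that $\psi=e^{-\beta\sigma}\Psi$ and $e^{-\beta\sigma}\mathcal R'$ are bounded as $k\to0$.

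Equation (\ref{Ag}) bounds the kinetic and potential energy of $\psi$. The trapping potential is at least a constant times the squared distance to the nearest well configuration. A subsequence of $\psi$ therefore converges in norm around each $X_0$, and no weight remains elsewhere. Along a further subsequence $\sigma-\sigma(X_0)$ converges locally uniformly. Removing this weight gives solutions of the harmonic equations with at most exponential growth.

If $e^{-\beta\sigma}\mathcal R'\to0$, these solutions vanish by (i), which rules out $\|\psi\|=1$. Thus, for small $k$ and uniformly on the circle,
\[
\|e^{-\beta\sigma}(H-\zeta)^{-1}\mathcal R'\|\le C\|e^{-\beta\sigma}\mathcal R'\| .
\]
If instead the weighted source converges, uniqueness in (i) shows that the weighted solution converges to the harmonic one. With $\beta=0$ the same compactness argument gives norm convergence of the resolvents. Hence $H$ has exactly one eigenvalue $E$ inside the circle.

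\emph{Width.} The spectral projection of $\Psi_0$ is the eigenfunction
\begin{equation}
\Psi=\Psi_0-\frac1{2\pi i}\oint\frac{(H-\zeta)^{-1}\mathcal R}{\zeta-E_0}\,d\zeta .
\end{equation}
The unweighted residual is at most $\tau e^{O(d)}\to0$, so $\|\Psi-\Psi_0\|\to0$. Because $e^{-iHt}$ is a contraction, this also gives the survival probability stated in the main text. Now use $\hat W^{1/2}=\hat W^{1/2}e^{-\beta\sigma}$, pass to the limit under the integral, and apply Cauchy's formula to the harmonic resolvent. Near each of the $2M$ patterns,
\[
\hat W^{1/2}\Psi/\lambda\to\sqrt2\,W^{1/2}\Phi_\nu\otimes\phi\otimes D^{\otimes(M-2)}
\]
in norm, and the limit is zero elsewhere. Therefore $-2\,{\rm Im}E=2\|\hat W^{1/2}\Psi\|^2/\|\Psi\|^2\simeq2M\cdot2\lambda^2K(\nu)$. This is Eq.~(\ref{DD}).

For $2M-1$ atoms, the patterns without triple occupation are the $M$ positions of the single atom. Take for $\Psi_0$ the $M$ Bloch sums of the corresponding products. Their projections have distinct quasimomenta, so each is an eigenfunction. For $\nu<0$, $F$ is bounded by a constant times its value for $\nu=0$. All estimates thus hold with $\tau$ replaced by $\sqrt\pi J$, while the doublon tails at neighboring sites are $o(J)$. Only the tail of the single atom survives in Eq.~(\ref{local}), now with $\mathcal E=E_2+E_1$ and without the factor $\sqrt2$. The final patterns are all distinct and the atom has two neighbors. The width is therefore $2J^2K(0)[1+o(1)]$, which is Eq.~(\ref{SD}).

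\section*{Zero-range interactions}

We use the orthogonal Jacobi vectors $\bm r=(\bm r_1-\bm r_2)/\sqrt2$ and $\bm q=(2\bm r_3-\bm r_1-\bm r_2)/\sqrt6$, with $r=R\sin\alpha$ and $q=R\cos\alpha$. The zero-range model \cite{BH,WC12} replaces $v$ by the Bethe-Peierls condition. It replaces $W$ by the condition
\begin{equation}\label{bc}
\Phi\simeq c\,R^{-2}\big[x^{-1}-e^{-2\eta}x\big]Y(\Omega),\qquad x=(R/R_t)^{is_0},\qquad R\to0,
\end{equation}
where $s_0\ln(\kappa_*R_t/\sqrt2)=\arg\Gamma(1+is_0)$ modulo $\pi$. The hyperangular function, normalized for $d\Omega=\sin^2\alpha\cos^2\alpha\,d\alpha\,d\hat r\,d\hat q$, is \cite[Eq.~(5)]{WC12}
\begin{equation}
Y=\mathcal N^{-1/2}\sum_{\rm cyclic}\frac{\sinh[s_0(\pi/2-\alpha)]}{\sin2\alpha},\qquad\mathcal N=\frac{6\pi^2G}{s_0}\sinh\frac{\pi s_0}2 .
\end{equation}
The absorption $2\langle W\rangle$ becomes the inward flux $s_0|c|^2(1-e^{-4\eta})$.

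\emph{Tail weight.} We have $D=\phi((\bm r_1+\bm r_2)/\sqrt2)\,\psi(\bm r)$, where $\psi=\mathcal G/\|\mathcal G\|$ and $\mathcal G=(H_1-E_1-\nu)^{-1}\delta$. The oscillator heat kernel gives $\|\mathcal G\|^2=\pi^{-1/2}\chi(0)^2I$, with $I$ the integral in Eq.~(\ref{Zzr}). At large $z$ the transverse ground state dominates, and the one-dimensional Green function gives
\[
\mathcal G\simeq\chi(0)\chi(\bm\rho)\,\frac{\Gamma(-\nu/2)}{2\sqrt\pi}\,z^\nu e^{-z^2/2}.
\]
Setting $z=(z_1-z_2)/\sqrt2$ and comparing with Eq.~(\ref{Z}) yields Eq.~(\ref{Zzr}).

\emph{Center of mass.} The raising operator of atom 3 is $a_3^\dagger=a^\dagger_{\rm cm}/\sqrt3+\sqrt{2/3}\,a_q^\dagger$. Expand Eq.~(\ref{u}) in powers of $a^\dagger_{\rm cm}$ and rescale $t$. Up to an $L^2$ function, the component of $\Phi^{\rm in}_\mu$ with $n$ center-of-mass quanta is $(2/3)^{\mu/2}/\sqrt{n!}$ times
\begin{equation}\label{rel}
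\frac1{\sqrt3}\sum_{\rm cyclic}\psi(\bm r)\,u_{\mu'}(q_z)\chi(\bm q_\perp),\qquad\mu'=\mu-n .
\end{equation}
The center of mass decouples. If $K_{\rm rel}(\mu')$ is the flux of the relative solution with growing part (\ref{rel}), then
\begin{equation}\label{cm}
K(\mu)=(2/3)^\mu\sum_{n\ge0}K_{\rm rel}(\mu-n)/n! .
\end{equation}

\emph{Dependence on $\eta$.} Fix $n$, and let the solution for $\eta=\infty$ have the short-distance factor $c_\infty x^{-1}$. The solution for finite $\eta$ differs from it by a multiple of the square-integrable solution with no condition imposed at $R=0$. The latter can be chosen real, so its short-distance factor is proportional to $x^{-1}-e^{-2i\vartheta_n}x$ with real $\vartheta_n$. We exclude here accidental resonance with a state that does not reach $R=0$. Imposing Eq.~(\ref{bc}) gives $c=c_\infty/(1-e^{-2\eta+2i\vartheta_n})$. The flux is then $s_0|c_\infty|^2\mathcal P(\vartheta_n,\eta)$, which gives Eq.~(\ref{Poisson}).

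\section*{Solution at unitarity}

In an isotropic well at $1/a_{\rm S}=0$, $\psi=(2\pi^{3/2})^{-1/2}e^{-r^2/2}/r$. Equation (\ref{Z}) gives $\nu=-1$ and $Z=1$, in agreement with Eq.~(\ref{Zzr}), where $I=\pi/2$. The relative energy in Eq.~(\ref{rel}) is $\varepsilon=2+\mu'\le2$. This lies below all non-Efimov levels, which start at $3.82$ \cite{WC06}, so the excluded resonances do not occur.

The problem separates in hyperspherical coordinates \cite{Jonsell,WC06}. Only the projection $\mathcal F(R)=R^2\int Y\Phi\,d\Omega$ carries flux to $R=0$, and it obeys
\begin{equation}\label{radial}
-\mathcal F''-\mathcal F'/R-s_0^2\mathcal F/R^2+R^2\mathcal F=2\varepsilon\mathcal F .
\end{equation}
The rest of $\Phi$ grows at most exponentially, so the Gaussian growth of $\mathcal F$ is that of the projection of Eq.~(\ref{rel}).

The three cyclic terms project equally. By rotation invariance we may average over the direction of $\bm q$. This replaces $e^{\sqrt2tq_z}$ in Eq.~(\ref{u}) by $\sinh(\sqrt2tq)/\sqrt2tq$. Laplace's method at $t=\sqrt2q$ gives
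\[
\overline{u_{\mu'}\chi}\simeq\tfrac14\pi^{-1/4}q^{-\varepsilon-1}e^{q^2/2}.
\]
Since $q^2=R^2-r^2$, the product with $\psi$ contains $e^{R^2/2}e^{-r^2}$. The angular integral is thus confined to $\alpha\simeq r/R$, where $Y\simeq\mathcal N^{-1/2}\sinh(\pi s_0/2)/2\alpha$. We find $\mathcal F\simeq AR^{-\varepsilon-1}e^{R^2/2}$ with
\begin{equation}
A=\sqrt3\,(4\pi)^2\,\frac{\sinh(\pi s_0/2)}{2\sqrt{\mathcal N}}\,\frac{\pi^{-1/4}}{4\,(2\pi^{3/2})^{1/2}}\int_0^\infty e^{-r^2}dr,\qquad
A^2=\frac{\pi s_0}{4G}\sinh\frac{\pi s_0}2 .
\end{equation}

Put $j=1-\varepsilon$. The solutions of Eq.~(\ref{radial}) and their large-$R$ forms are
\[
R^{\pm is_0}e^{-R^2/2}\,{}_1F_1\Big(\frac{j\pm is_0}2;1\pm is_0;R^2\Big)\simeq\frac{\Gamma(1\pm is_0)}{\Gamma[(j\pm is_0)/2]}\,R^{-\varepsilon-1}e^{R^2/2}.
\]
Combining them according to Eq.~(\ref{bc}) and matching the growth gives
\[
A^2=|c|^2\,\bigg|\frac{\Gamma(1+is_0)}{\Gamma[(j+is_0)/2]}\bigg|^2\,\big|1-e^{-2\eta+2i\theta_j}\big|^2,
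\]
with $\theta_j$ as in Eq.~(\ref{T}). Using $|\Gamma(1+is_0)|^2=\pi s_0/\sinh\pi s_0$, the flux is $K_{\rm rel}=c_0T_j$. In Eq.~(\ref{cm}), $j=n$ for $\mu=-1$ and $j=n-1$ for $\mu=0$. Inserting this into Eqs.~(\ref{DD}) and (\ref{SD}) gives Eq.~(\ref{unitary}).

For $\eta=\infty$ the coefficients obey $4T_{j+2}=(j^2+s_0^2)T_j$. Hence $S(x)=\sum_nT_nx^n/n!$ satisfies $(4-x^2)S''-xS'=s_0^2S$, with $S(0)=2\pi/[s_0\sinh(\pi s_0/2)]$ and $S'(0)=\pi/\cosh(\pi s_0/2)$. The solution is
\begin{equation}
S(x)=\frac{4\pi}{s_0\sinh\pi s_0}\cosh\Big[s_0\Big(\frac\pi2+\arcsin\frac x2\Big)\Big].
\end{equation}
The same recursion gives $\sum_nT_{n-1}/n!=[S(1)+3S'(1)]/(1+s_0^2)$. Equations (\ref{DDinf}) and (\ref{SDinf}) follow.

\section*{Bound at arbitrary depth}

For a normalized initial state, $\psi(g_3)=e^{-i(H_0+g_3\hat W)t}\psi_0$ is holomorphic in $g_3$ by the Dyson series. It has norm at most one in the lower half plane, and $P=1-\|\psi\|^2$. For fixed $g_3'$ define
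\[
h(g_3)=1+\|\psi(g_3')\|^2-2\,{\rm Re}\langle\psi(g_3'),\psi(g_3)\rangle=P(g_3)+\|\psi(g_3)-\psi(g_3')\|^2 .
\]
The first form shows that $h$ is harmonic. The second shows that $h\ge P\ge0$, with $h=P$ at $g_3'$. Harnack's inequality in the half plane gives $h(g_3)\le h(g_3')(1+\delta)/(1-\delta)$. This is the upper bound in Eq.~(\ref{Harnack}), and exchanging the couplings gives the lower bound.

For a separable force, each triple contributes to $\hat W$ a projector onto one short-range state of its relative motion. A rank-one perturbation makes the zero-energy reflection amplitude in Eq.~(\ref{bc}) a M\"obius function of $g_3$, as for the running three-body coupling of Ref.~\cite{BHvK}. By flux conservation its modulus $e^{-2\eta}$ is one for real $g_3$ and less than one below the real axis. It therefore has a single zero $g_\infty$ there, and $e^{-2\eta}=|g_3-g_\infty|/|g_3-g_\infty^*|$. Choosing $g_3'=g_\infty$ gives $\delta=e^{-2\eta}$ and $(1-\delta)/(1+\delta)=\tanh\eta$.

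\section*{Scope and open problems}

\begin{itemize}
\item \emph{Finite depth}: Equations (\ref{DD}) and (\ref{SD}) are limits, and we have not bounded their corrections at depths of $10$--$16\,E_{\rm R}$. Our comparison with Ref.~\cite{Mark} concerns trends only.
\item \emph{Zero range}: The lattice reduction is proved for bounded interactions of finite range. Equations (\ref{Zzr})--(\ref{SDinf}) evaluate its single-site coefficients in the standard zero-range model, with the deep-lattice limit taken first. We rely on the accepted universality of that model \cite{BH,WC12} and do not prove it.
\item \emph{Finite scattering length}: Away from the isotropic unitary case, $K$ still requires a numerical three-body calculation, so we make no claim about the double peak seen in Ref.~\cite{Mark}. Also, $D$ is the ground state of the model potential. For $a_{\rm S}>0$, decay into the shallow dimer must be represented by $W$.
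\item \emph{Later dynamics}: Transverse tunneling and the kinetics after the first loss events are not treated.
\end{itemize}

\end{document}
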